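\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\WF}{\widetilde{W}_1}

\title{A Short Analysis of Flowtree for Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Flowtree is an algorithm of Backurs, Dong, Indyk, Razenshteyn and Wagner for nearest neighbor search in the Wasserstein-$1$ distance. For distributions with support size $s$ in $([0,\Phi]^d,\ell_1)$, they bounded its approximation factor by $O(\log s\cdot\log(d\Phi))$, and by $O(\log^2s)$ when the masses are close to uniform.

We prove both bounds by a single first-moment calculation, in which Jensen's inequality turns the cost into a telescoping sum. It needs no tail estimates, union bounds or truncation of scales. The calculation in fact gives the factor $O(\log s)$ for arbitrary masses, whereas the best earlier quadtree analysis is much longer and gives $\widetilde O(\log s)$.
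\end{abstract}

\section{Introduction}

Let $X\subset\R^d$ be finite, and write $\norm{\cdot}$ for the $\ell_1$ norm. A \emph{flow} between two distributions $\mu,\nu$ on $X$ is a distribution $f$ on $X\times X$ with these marginals. The Wasserstein-$1$ distance is the cost of the cheapest flow,
\[
  W_1(\mu,\nu)=\min_f\sum_{x,y\in X}f(x,y)\cdot\norm{x-y}.
\]
Distances of this kind are used, for instance, to compare documents through the embeddings of their words~\cite{KSKW15}.

In nearest neighbor search we hold distributions $\mu_1,\ldots,\mu_n$ and receive a query $\nu$, each supported on at most $s$ points of $X$. We call $\mu_i$ an \emph{$\alpha$-approximate nearest neighbor} if $W_1(\mu_i,\nu)\leq\alpha\cdot\min_kW_1(\mu_k,\nu)$. Solving $n$ transport problems per query is expensive. The Flowtree algorithm of Backurs et al.~\cite{BDIRW20} solves them on a random quadtree instead, where they are easy, and prices the resulting flows by the true distances. Their main theorem says that the loss in accuracy does not grow with $n$. This paper gives a new proof of that theorem.

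\subsection{Prior work}\label{sec:prior}

Random trees were applied to $W_1$ by Charikar~\cite{Cha02} and by Indyk and Thaper~\cite{IT03}. In high dimension, Andoni, Indyk and Krauthgamer~\cite{AIK08} controlled the contraction of distances by a union bound, and their expansion by a sum over the levels of the tree. Backurs et al.\ adapted this to show that, with probability $0.99$, Flowtree has approximation factor
\begin{itemize}
  \item $O(\log s\cdot\log(d\Phi))$, where $X\subset[0,\Phi]^d$ has minimum distance $1$ \cite[Theorem 3.4]{BDIRW20};
  \item $O(\log^2s)$, if the masses of each distribution are multiples of $1/s'$ for some integer $s'\leq s$ \cite[Theorem 3.5]{BDIRW20}.
\end{itemize}
For the second bound they raise the edge weights to the power $1-1/\log s$, drawing on~\cite{BI14}, and undo the change using the integrality of the flow. The same method was recently applied to kd-trees~\cite{TOKN26}.

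The closest work to ours is by Chen, Jayaram, Levi and Waingarten~\cite{CJLW22}, who study multisets of equal size and a quadtree that samples coordinates of the Hamming cube. A footnote in their Section~1.2 sketches the shortest route to $O(\log^2s)$ that we know of. It adds a second union bound to the argument of~\cite{AIK08}, ruling out cuts at very large scales, so that the sum can be truncated to $O(\log s)$ levels. Their main analysis takes two sections and reaches $\widetilde O(\log s)$, where the tilde hides powers of $\log\log s$. It reweights the tree by average distances between the input points in its cells. Jayaram, Waingarten and Zhang~\cite{JWZ24} extended this approach to locality-sensitive hashing.

\subsection{Our results}

\paragraph{The bound.}
Theorem~\ref{thm:main} gives the factor $O(\log s)$ with no assumption on the masses, so it contains both bounds above. We make explicit two conventions on which the proofs in~\cite{BDIRW20} also rely: the ground metric is $\ell_1$, and the root cell is large enough for the diameter of $X$. Without either one, both of the original statements fail (Appendix~\ref{app:examples}). Euclidean data is covered after a linear embedding.

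\paragraph{The proof.}
For the analysis only, we move each internal node of the tree to a weighted average of the support points. The weight of a point is halved for every grid hyperplane between it and the node's cell. The expected cost of a level is then bounded by the expected drop in the logarithm of the total weight. That total starts at no more than $2s$ and never falls below $1$, so all levels together cost $O(\log s)$.

This replaces the two separate arguments of~\cite{BDIRW20} by one, and the long analysis of~\cite{CJLW22} by one chain of inequalities. The truncation sketch in~\cite{CJLW22} is already brief, and we claim no saving in length over it. The simplification there is in structure: its two tail bounds, its two exceptional events and their thresholds all disappear, together with one factor of $\log s$.

\paragraph{Sources of the ideas.}
Reweighting the quadtree according to the data is due to~\cite{CJLW22}, and our inequality~\eqref{eq:path} is a version of their ``inspector payment''. Telescoping logarithms of volumes over scales is familiar from Fakcharoenphol, Rao and Talwar~\cite{FRT04}. That distances to cluster centers can be small on average over scales was shown for graph decompositions by Kyng, Probst Gutenberg and Rieder~\cite{KPR25}; see also~\cite{LDD26}. The stability of exponential weights is the principle behind the exponential mechanism of McSherry and Talwar~\cite{MT07}, and our use of Jensen's inequality is the Gibbs--Bogoliubov bound. What appears to be new is to define the weights by counting grid hyperplanes, which makes them stable and makes the sum telescope.

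\section{Preliminaries: Quadtree}\label{sec:prelim}

Logarithms are to base $2$. We assume $s\geq2$, since between two point masses there is only one flow.

\paragraph{The random tree.}
Let $X\subset[0,\Phi]^d$, with $\Phi$ chosen to be at least the $\ell_1$ diameter of $X$.\footnote{If $\Phi$ only bounds the coordinates, replace it by $d\Phi$. This changes $\log(d\Phi)$ by at most a factor of $2$, so the running time and approximation bounds of~\cite{BDIRW20} keep their form.}
Draw $\sigma$ uniformly from $(0,\Phi]^d$. The root of the quadtree is the cube $\sigma+[-\Phi,\Phi)^d$. A cube with a single point of $X$ is a leaf, which we identify with that point. A cube with more points is split into $2^d$ equal half-open cubes, and those that meet $X$ are its children. Cubes at depth $j$ thus have side $r_j=2^{1-j}\Phi$, and the edge above such a cube has weight $r_j$.

\paragraph{Counting hyperplanes.}
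For $j\geq1$, the cubes at depth $j$ are cells of the grid $\sigma+r_j\mathbb Z^d$. The number of hyperplanes of this grid between $x$ and $y$ is
\begin{equation}\label{eq:count}
  N_j(x,y)=\sum_{i=1}^d\left|\left\lfloor\frac{x_i-\sigma_i}{r_j}\right\rfloor-\left\lfloor\frac{y_i-\sigma_i}{r_j}\right\rfloor\right| .
\end{equation}
We also set $N_0=0$. The $i$th summand depends on $\sigma$ only through $\sigma_i$, and it is nondecreasing in $j$ because the grids are nested. It equals $|x_i-y_i|/r_j$ rounded up or down, and the rounding is unbiased because $\sigma_i$ is uniform modulo $r_j$. Hence, for $j\geq1$,
\begin{equation}\label{eq:mean}
  \E[N_j(x,y)]=\frac{\norm{x-y}}{r_j}
  \qquad\text{and}\qquad
  \E[N_j(x,y)-N_{j-1}(x,y)]\geq\frac{\norm{x-y}}{2r_j}.
\end{equation}

\paragraph{Wasserstein-$1$ on a tree.}
Given edge weights, the tree cost of a flow is its cost with respect to the path distance between leaves. We will use the following standard fact (cf.~\cite{KK95}). Its proof, like the others, is in Appendix~\ref{app:proofs}.

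\begin{lemma}\label{lmm:tree}
A flow that minimizes the tree cost for one choice of positive edge weights minimizes it for every choice of nonnegative edge weights.
\end{lemma}

\section{Flowtree}

Flowtree builds one quadtree on $X$. To compare $\mu$ with $\nu$, it finds a flow $f$ of minimum tree cost and reports
\[
  \WF(\mu,\nu)=\sum_{x,y\in X}f(x,y)\cdot\norm{x-y}.
\]
Since $f$ is a flow, $\WF\geq W_1$ always. A query $\nu$ is answered by a $\mu_i$ with the smallest $\WF(\mu_i,\nu)$. Ties, both among flows and among the $\mu_i$, may be broken arbitrarily.

\subsection{Worst-case bounds}

\begin{theorem}[Flowtree upper bound]\label{thm:main}
Any two distributions $\mu,\nu$ on $X$ with supports of size at most $s$ satisfy
\[
  \E[\WF(\mu,\nu)]\leq260\log(2s)\cdot W_1(\mu,\nu).
\]
Consequently, for every dataset and query, Flowtree returns an $O(\log s)$-approximate nearest neighbor with probability at least $0.99$.
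\end{theorem}

By Lemma~\ref{lmm:tree}, we may analyze the flow under any edge weights we like, even ones that depend on $\mu$ and $\nu$. The next lemma supplies them. The algorithm never computes these weights.

\begin{lemma}[Reweighted quadtree]\label{lmm:reweight}
Fix a nonempty $S\subseteq X$. The quadtree has nonnegative edge weights, depending on $S$ and $\sigma$, whose path distance $D$ satisfies, for all $x,y\in S$,
\[
  D(x,y)\geq\norm{x-y}
  \qquad\text{and}\qquad
  \E[D(x,y)]\leq(4+256\log|S|)\cdot\norm{x-y}.
\]
\end{lemma}

With arbitrary tie-breaking, the expectation bound in Theorem~\ref{thm:main} is optimal up to the constant (Appendix~\ref{app:examples}).

\subsection{Euclidean data}

For every $d$ there is a linear map $A:\R^d\to\R^{O(d)}$ with $\norm{x}_2\leq\norm{Ax}_1\leq2\norm{x}_2$ for all $x$~\cite{FLM77}. Build the quadtree on a translate of $AX$, and price the flows by Euclidean distances in $X$. The $\ell_1$ cost of any flow in $AX$ lies between its Euclidean cost and twice that cost. So Theorem~\ref{thm:main} holds for the Euclidean ground metric as well, with $520$ in place of $260$.

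\appendix

\section{Proofs}\label{app:proofs}

\subsection{Flows on a Tree}

\begin{proof}[Proof of Lemma~\ref{lmm:tree}]
The tree cost is the sum, over edges, of the weight times the mass crossing the edge. Every flow sends at least $|\mu(v)-\nu(v)|$ across the edge above a node $v$, where $\mu(v),\nu(v)$ are the masses in its cube. Matching as much mass as possible at each node, from the leaves upward, attains all these bounds at once. So a flow that is optimal for positive weights attains them all too, and is therefore optimal for any nonnegative weights.
\end{proof}

\subsection{Flowtree Analysis}

\begin{proof}[Proof of Lemma~\ref{lmm:reweight}]
{\bf The weights.}
For $x\in X$, $c\in S$ and $j\geq0$, let
\[
  Z_j(x)=\sum_{c\in S}2^{-N_j(x,c)},\qquad
  g_j(x,c)=\frac{2^{-N_j(x,c)}}{Z_j(x)},\qquad
  p_j(x)=\sum_{c\in S}g_j(x,c)\cdot c.
\]
These depend on $x$ only through its cell at depth $j$. Place each internal node of depth $j$ at $p_j(x)$, for any $x\in X$ in its cube, and place each leaf at its own point. Let the weight of an edge be the distance between the positions of its endpoints. Then $D(x,y)\geq\norm{x-y}$ by the triangle inequality.

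Fix distinct $x,y\in S$. On the path from $x$ up to their lowest common ancestor, bound each edge by the sum of the distances from its endpoints to $x$. Each internal node is counted at most twice, and if its depth is $j$ then $N_{j+1}(x,y)\geq1$. The same holds on the side of $y$, so
\begin{equation}\label{eq:path}
  D(x,y)\leq2\sum_{j\geq0}N_{j+1}(x,y)\cdot\bigl(\norm{x-p_j(x)}+\norm{y-p_j(y)}\bigr).
\end{equation}

{\bf Decoupling.}
Changing one coordinate $\sigma_i$ changes every count~\eqref{eq:count} by at most $1$. It thus changes the numerator and the denominator of $g=g_j(x,c)$ by a factor of at most $2$ each. The coordinates of $\sigma$ are independent, so $\E[g\mid\sigma_i]$ is always within a factor of $4$ of $\E[g]$. Multiplying by $h_i(\sigma_i)$, averaging and summing over $i$, we get
\begin{equation}\label{eq:decouple}
  \tfrac14\,\E[g]\,\E[h]\leq\E[gh]\leq4\,\E[g]\,\E[h]
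  \qquad\text{whenever $h=\textstyle\sum_ih_i(\sigma_i)$ with all $h_i\geq0$.}
\end{equation}
By Section~\ref{sec:prelim}, both $N_{j+1}(x,y)$ and $N_j(x,c)-N_{j-1}(x,c)$ have this form.

{\bf Telescoping.}
For $j\geq1$, with all sums over $c\in S$,
\begin{align*}
  &\E\bigl[N_{j+1}(x,y)\cdot\norm{x-p_j(x)}\bigr]\\
  &\quad\leq\sum_c\E\bigl[g_j(x,c)\,N_{j+1}(x,y)\bigr]\cdot\norm{x-c}
    &&\text{triangle inequality}\\
  &\quad\leq16\norm{x-y}\cdot\sum_c\E[g_j(x,c)]\cdot\frac{\norm{x-c}}{2r_j}
    &&\text{\eqref{eq:mean}, upper bound in \eqref{eq:decouple}}\\
  &\quad\leq64\norm{x-y}\cdot\E\sum_cg_j(x,c)\bigl(N_j(x,c)-N_{j-1}(x,c)\bigr)
    &&\text{\eqref{eq:mean}, lower bound in \eqref{eq:decouple}}\\
  &\quad\leq64\norm{x-y}\cdot\E\log\sum_cg_j(x,c)\,2^{N_j(x,c)-N_{j-1}(x,c)}
    &&\text{Jensen, as $\textstyle\sum_cg_j(x,c)=1$}\\
  &\quad=64\norm{x-y}\cdot\E\bigl[\log Z_{j-1}(x)-\log Z_j(x)\bigr].
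\end{align*}
Now $Z_0(x)=|S|$, and $Z_j(x)\geq1$ because of the term $c=x$. So the terms with $j\geq1$ sum to at most $64\log|S|\cdot\norm{x-y}$. The term $j=0$ is at most $\norm{x-y}$, since $\E[N_1(x,y)]=\norm{x-y}/\Phi$ and $\norm{x-p_0(x)}\leq\operatorname{diam}(X)\leq\Phi$. The same bounds hold with $x$ and $y$ exchanged, and~\eqref{eq:path} gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lmm:reweight} to the union $S$ of the two supports. Let $f$ be the flow chosen by Flowtree, and let $f^*$ be a fixed flow that attains $W_1(\mu,\nu)$. By Lemma~\ref{lmm:tree}, $f$ is optimal for $D$, so
\[
  \WF(\mu,\nu)\leq\sum_{x,y\in S}f(x,y)\cdot D(x,y)\leq\sum_{x,y\in S}f^*(x,y)\cdot D(x,y).
\]
Taking expectations and using $|S|\leq2s$ proves the first claim.

Let $\mu^*$ be a true nearest neighbor of the query $\nu$, and let $\mu'$ be the answer of Flowtree. Then
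\[
  W_1(\mu',\nu)\leq\WF(\mu',\nu)\leq\WF(\mu^*,\nu).
\]
By Markov's inequality, the right-hand side is at most $26000\log(2s)\cdot W_1(\mu^*,\nu)$ with probability at least $0.99$.
\end{proof}

\section{Additional Examples}\label{app:examples}

The proof does not use these examples. The first two show that our conventions are needed already for the bounds quoted in Section~\ref{sec:prior}. The third shows that the expectation bound is tight.

\paragraph{The size of the root.}
The construction in~\cite{BDIRW20} asks only that $X\subset[0,\Phi]^d$. The analysis there takes $\exp(-\norm{x-y}/r)$ as an upper bound on the probability that $x,y$ share a cell of side $r$. This fails at the root, and the failure matters when the root is small.

Let $\Phi=1$, let $d\geq4$ be even, and let $X=\{0,1\}^d$. Almost surely the first split isolates every point, so the tree is a star. Let $\nu$ be uniform on $\{\mathbf0,\mathbf1\}$, let $\mu_1$ be uniform on $\{e_1,\mathbf1-e_1\}$, and let $\mu_2$ be a point mass at a vector with $d/2$ ones. Then $W_1(\mu_1,\nu)=1$ and $W_1(\mu_2,\nu)=\WF(\mu_2,\nu)=d/2$. All flows between $\mu_1$ and $\nu$ have the same tree cost, and one of them has true cost $d-1$. So Flowtree may return $\mu_2$ and lose a factor of $d/2$, although $s=2$.

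In our proof the size of the root enters only through the term $j=0$. Under the sole assumption $X\subset[0,\Phi]^d$, the proof gives the factor $O(\log s+\operatorname{diam}(X)/\Phi)$, which this example matches.

\paragraph{The ground metric.}
The problem in~\cite{BDIRW20} is introduced for Euclidean distances, while the worst-case proofs are written for $\ell_1$. For a quadtree built directly on Euclidean data, the bounds do not hold.

Let $k$ be a large power of $4$, and set $d=k^4$, $\Phi=2k^2$, $u=ke_1$, $v=k^{-2}\mathbf1$ and $X=\{\mathbf0,u,v,u+v\}$. Note that $\norm{v}_2=1$ and $\norm{v}_1=k^2$. Let $\nu$ be uniform on $\{\mathbf0,u+v\}$, let $\mu_1$ be uniform on $\{u,v\}$, and let $\mu_2$ be the point mass at $\mathbf0$. With Euclidean costs, $W_1(\mu_1,\nu)=1$, while $W_1(\mu_2,\nu)=\WF(\mu_2,\nu)$ lies between $k/2$ and $(k+1)/2$.

The grid of side $k^{3/2}$ splits each of the pairs $\{\mathbf0,u\}$ and $\{v,u+v\}$ with probability $k^{-1/2}$, and it keeps $\mathbf0$ and $v$ together with probability at most $e^{-\sqrt k}$. So with probability $1-o(1)$ the two pairs occupy two different cells. The tree flow must then stay within the pairs, giving $\WF(\mu_1,\nu)=k$. Flowtree returns $\mu_2$ and loses a factor of at least $d^{1/4}/2$, again with $s=2$.

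\paragraph{Tightness.}
We adapt the hypercube instance of \cite[Theorem 3.3]{BDIRW20}. Let $X=\{0,1\}^d$ with $d\geq2$, and let $\Phi\geq d$ be a power of $2$. Let $\mu$ and $\nu$ be uniform on the vertices of even and odd weight, so that $s=2^{d-1}$ and $W_1(\mu,\nu)=1$. Let $U$ be the set of axes on which the grid of side $2$ does not separate $0$ from $1$. Then $\E|U|=d/2$. The cells of this grid meet $X$ in subcubes with free coordinates $U$, and the next grid isolates every point.

If $U\neq\emptyset$, choose a subset of $U$ of odd size at least $|U|-1$, and match vertices by flipping these coordinates. This flow crosses only the edges above leaves, which every flow must cross, so it has minimum tree cost. Its true cost is at least $|U|-1$. With this tie-breaking, $\E[\WF(\mu,\nu)]\geq d/2-1=(\log s-1)/2$.

\end{document}
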